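\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\Lap}{\Delta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Time-increasing solutions of Lane--Emden systems]{On the blow-up of time-increasing solutions of parabolic Lane--Emden systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every interior singularity of a time-increasing solution of the system $u_t=\de_1\Lap u+v^p$, $v_t=\de_2\Lap v+u^q$ is of type I and is modelled on the spatially constant solution. This holds for all $p,q>0$ with $pq>1$, all diffusivities and all dimensions, without symmetry or boundary conditions. It follows from a more general local result for cooperative systems, based on a convexity estimate with logarithmic gain, which also yields a Liouville theorem for ancient solutions.
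\end{abstract}

\maketitle

\section{Introduction}

Let $(u,v)$ be a positive classical solution of the parabolic Lane--Emden system
\begin{equation}\label{LE}
u_t=\de_1\Lap u+v^p,\qquad v_t=\de_2\Lap v+u^q,
\end{equation}
where $\de_1,\de_2,p,q>0$ and $pq>1$. The system has the spatially constant solutions
\begin{equation}\label{ODE}
\big(\Gamma(T-t)^{-\al},\,\gamma(T-t)^{-\beta}\big),\qquad \al=\frac{p+1}{pq-1},\quad \beta=\frac{q+1}{pq-1},
\end{equation}
with $\gamma^p=\al\Gamma$ and $\Gamma^q=\beta\gamma$. A basic problem is to decide when the singularities of \eqref{LE} are modelled on \eqref{ODE}.

For the scalar equation $u_t=\Lap u+u^p$ with Sobolev subcritical exponent, the corresponding problem was solved by Giga-Kohn \cite{GK89} and Merle-Zaag \cite{MZ98}. For supercritical exponents other singularities occur \cite{QS19}, but Choi-Huang \cite{CH24} showed that time-increasing solutions on convex domains still converge to the constant profile after rescaling. These works use the Giga-Kohn energy, which is not available for \eqref{LE} in general.

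For the system, Andreucci-Herrero-Vel\'azquez \cite{AHV97} and Zaag \cite{Zaa01} identified the singularities when $\de_1=\de_2$ and $p,q$ are subcritical and close to each other. For other exponents, the general results that we know of concern the rate of blow-up or radial solutions. The type I rate was proved by Deng \cite{Den96} for time-increasing solutions with $p,q\geq1$, and in \cite{AHV97,FS01} under restrictions on the dimension; see also the recent nonexistence theorem for subcritical eternal solutions in \cite{PLE26}. Souplet \cite{Sou09} and Mahmoudi-Souplet-Tayachi \cite{MST15} proved single-point blow-up, and the lower bound $c|x|^{-2\al}$ for the final profile of $u$, for classes of radially decreasing solutions. In this paper we solve the problem at interior points for all time-increasing solutions:

\begin{theorem}\label{thm_LE}
Let $\Omega\subseteq\R^n$ be a domain, let $T<\infty$, and let $(u,v)$ be a positive solution of \eqref{LE} in $\Omega\times(0,T)$ with $u_t\geq0$ and $v_t\geq 0$. Let $S\subset\Omega$ be compact, and write $s=T-t$.
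\begin{enumerate}[(i)]
\item There is a constant $C<\infty$ such that on $S$, for small $s$,
\[
u+\sqrt{s|\log s|}\,|\nabla u|\leq Cs^{-\al},\qquad v+\sqrt{s|\log s|}\,|\nabla v|\leq Cs^{-\beta}.
\]
\item For every $\eps>0$ there is a constant $C_\eps<\infty$ such that
\[
|u_t-v^p|\leq\eps v^p\qquad\mathrm{and}\qquad |v_t-u^q|\leq \eps u^q
\]
at all points of $S\times[T/2,T)$ where $u+v\geq C_\eps$.
\item If $u+v$ is unbounded near $(a,T)$, where $a\in\Omega$, then $s^\al u\to\Gamma$ and $s^\beta v\to\gamma$ as $s\to0$, uniformly for $|x-a|=o(\sqrt{s|\log s|})$. Moreover, there is a constant $c>0$ such that for $x\neq a$ close to $a$,
\[
\lim_{t\to T}\min\{u^{1/\al},v^{1/\beta}\}(x,t)\geq c\,\frac{\big|\log|x-a|\big|}{|x-a|^2}.
\]
\end{enumerate}
\end{theorem}

The logarithmic factors in (i) and (iii) are exactly those of the stable blow-up solutions constructed by Ghoul-Nguyen-Zaag \cite{GNZ18}. The monotonicity assumption cannot be dropped, since \eqref{LE} contains the supercritical scalar equation. We make no claim about blow-up on $\D\Omega$.

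Theorem \ref{thm_LE} is a special case of a local result for systems with any number of components. Fix $\al_i,\de_i>0$ and $a_{ij}\geq0$ for $1\leq i,j\leq m$, and consider positive smooth solutions of
\begin{equation}\label{sys}
\D_tu_i=\de_i\Lap u_i+f_i(u),\qquad f_i(u)=\sum_j a_{ij}u_j^{p_{ij}},\qquad p_{ij}=\frac{\al_i+1}{\al_j}.
\end{equation}
We assume that the system is irreducible, i.e. for all $i,j$ some positive power of the matrix $(a_{ij})$ has a positive $(i,j)$ entry. This class contains the scalar equation, the system \eqref{LE}, and its cyclic versions with $m$ components. It is invariant under the rescaling $u_i\mapsto\lambda^{2\al_i}u_i(\lambda x,\lambda^2t)$. Put
\[
M_i=u_i^{1/\al_i},\qquad M=\sum_iM_i,\qquad k_i=\frac{\min_j\al_j}{2\al_i}\in(0,\tfrac12].
\]
Thus $M$ scales like an inverse time. Let $P(x,t,r)=\bar B(x,r)\times[t-r^2,t]$. We call a solution \emph{$K$-noncollapsed} in $P(x,t,r)$ if on this set, for all $i$, we have $\D_tu_i\geq0$ and
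\begin{equation}\label{nc}
\frac{f_i(u)}{u_i}+\frac{|\nabla u_i|^2}{u_i^2}\leq K\left(\frac{\D_tu_i}{u_i}+\frac{M^{1/2}}{r}+\frac1{r^2}\right).
\end{equation}
This condition is scale invariant, and it passes to every parabolic ball contained in $P(x,t,r)$. It is a consequence of strict monotonicity. Here and below, constants may depend on $n$ and on the coefficients of \eqref{sys}.

\begin{theorem}\label{thm_nc}
For every $c_0>0$ there is a constant $K=K(c_0)<\infty$ such that the following holds. Let $u$ be a solution of \eqref{sys} in $P(0,0,1)$, and assume either
\[
\mathrm{(A)}\quad \D_tu_i\geq c_0\ \text{ for all $i$},\qquad\text{or}\qquad \mathrm{(B)}\quad \D_tu_i\geq c_0f_i(u)\ \text{ for all $i$}.
\]
Then $u$ is $K$-noncollapsed in $P(0,0,\frac12)$.
\end{theorem}

Our main estimate says that for noncollapsed solutions diffusion is negligible wherever $M$ is large.

\begin{theorem}\label{main_thm}
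Given $K<\infty$ and $\eps>0$, there are constants $C=C(K)$ and $\Lambda=\Lambda(K,\eps)$ such that every solution of \eqref{sys} that is $K$-noncollapsed in $P(x,t,r)$, with $M(x,t)\geq\Lambda r^{-2}$, satisfies at $(x,t)$
\begin{equation}\label{convex}
\nabla^2\big(u_i^{k_i}\big)\geq-\frac{CM}{\log(Mr^2)}\,u_i^{k_i}\,\mathrm{Id}
\end{equation}
and
\begin{equation}\label{flat}
|\D_tu_i-f_i(u)|\leq\eps f_i(u).
\end{equation}
For the system \eqref{LE}, we have in addition
\begin{equation}\label{ratio}
\left|\frac{(p+1)u^{q+1}}{(q+1)v^{p+1}}-1\right|\leq\eps .
\end{equation}
\end{theorem}

As a result, Theorem \ref{thm_LE} holds for all systems \eqref{sys}, with the two limits in (iii) replaced by the bounds $c\leq s^{\al_i}u_i\leq C$. The convexity estimate \eqref{convex} also gives a Liouville theorem, which needs no growth assumption and no upper bound on the exponents:

\begin{corollary}\label{ancient}
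Let $u$ be a positive solution of \eqref{sys} in $\R^n\times(-\infty,0)$ such that $\D_tu_i\geq c_0f_i(u)$ for some $c_0>0$ and all $i$. Then $u$ does not depend on $x$. For the system \eqref{LE}, it is given by \eqref{ODE} with $T\geq0$.
\end{corollary}

Inequalities of type (B) go back to Friedman-McLeod \cite{FM85}. Our proof uses the maximum principle in place of an energy. It rests on a quantity of Li-Yau type \cite{LY86} which is a strict subsolution of the linearized system, even if the diffusivities differ or some $p_{ij}<1$ (Lemma \ref{lem_sub}). The chain from noncollapsing to a local estimate to convexity parallels the theory of mean convex mean curvature flow \cite{Whi03,HK17}, from which we take the terminology; convexity of blow-up limits was also used by Caffarelli-Friedman \cite{CF86} for wave equations. The final compactness step, which turns the rigidity of ancient solutions into a sharp estimate, is as in \cite{MZ98} and \cite{HK15}. Apart from standard linear parabolic theory, the proof is self-contained.

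\section{The proof}

Put $w_i=\log u_i$ and $h_i=\D_tw_i$. Then \eqref{sys} becomes
\begin{equation}\label{weq}
h_i=\de_i\big(\Lap w_i+|\nabla w_i|^2\big)+G_i,\qquad G_i=\sum_jG_{ij},
\end{equation}
where
\begin{equation}\label{Gij}
G_{ij}=a_{ij}e^{p_{ij}w_j-w_i}=a_{ij}M_j\,(M_j/M_i)^{\al_i}.
\end{equation}
The linearized operator acts on $F=(F_1,\ldots,F_m)$ by
\[
(\cL F)_i=\cD_iF_i-\sum_jG_{ij}(p_{ij}F_j-F_i),\qquad \cD_i=\D_t-\de_i\Lap-2\de_i\nabla w_i\cdot\nabla .
\]
We have $\cL h=0$, and for a scalar function $\zeta$,
\begin{equation}\label{product}
(\cL(\zeta F))_i=\zeta(\cL F)_i+F_i\,\cD_i\zeta-2\de_i\nabla\zeta\cdot\nabla F_i .
\end{equation}
If all $F_j$ are nonnegative in a backward parabolic neighborhood of a point where $F_i=0$, then $\nabla F_i=0$ and $(\cL F)_i\leq0$ at this point. We refer to such a point as a \emph{contact point}.

For a unit vector $e\in\R^n$ define
\[
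Q_i^e=-\D_e^2w_i-k_i(\D_ew_i)^2=-\frac{\D_e^2(u_i^{k_i})}{k_iu_i^{k_i}},\qquad Q_i=-\Lap w_i-k_i|\nabla w_i|^2 .
\]

\begin{lemma}\label{lem_sub}
There is a constant $c>0$ such that
\[
(\cL Q^e)_i\leq-c\,|\nabla\D_ew_i|^2\qquad\mathrm{and}\qquad(\cL Q)_i\leq-cW_i,
\]
where $W_i=|\nabla^2w_i|^2+\sum_jG_{ij}\big(|\nabla w_i|^2+|\nabla w_j|^2\big)$.
\end{lemma}

\begin{proof}
Write $\xi_i=\D_ew_i$ and $b_{ij}=p_{ij}\xi_j-\xi_i$. Differentiating \eqref{weq}, we get
\begin{align*}
\cD_i(\xi_i^2)&=-2\de_i|\nabla\xi_i|^2+2\sum_jG_{ij}\xi_ib_{ij},\\
(\cL\,\D_e^2w)_i&=2\de_i|\nabla\xi_i|^2+\sum_jG_{ij}b_{ij}^2 .
\end{align*}
Hence $(\cL Q^e)_i=-2\de_i(1-k_i)|\nabla\xi_i|^2-\sum_jG_{ij}q_{ij}$, where
\begin{align*}
q_{ij}&=b_{ij}^2+2k_i\xi_ib_{ij}-p_{ij}k_j\xi_j^2+k_i\xi_i^2\\
&=(1-k_i)b_{ij}^2+p_{ij}(p_{ij}k_i-k_j)\xi_j^2 .
\end{align*}
Since $k_i\al_i=k_j\al_j$, we have $p_{ij}k_i-k_j=k_i/\al_j>0$. Thus $q_{ij}\geq c(\xi_i^2+\xi_j^2)$. This proves the first inequality, and the second follows by summing over an orthonormal basis.
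\end{proof}

We will twice use the cutoff function $\varphi=(1-|x|^2)(1+t)$ on $P(0,0,1)$. It takes values in $[0,1]$ and vanishes exactly on the parabolic boundary.

\begin{proof}[Proof of Theorem \ref{thm_nc}]
By \eqref{weq}, the function
\begin{equation}\label{Y}
Y_i:=h_i+\de_iQ_i=G_i+\de_i(1-k_i)|\nabla w_i|^2
\end{equation}
is of first order, and the Cauchy-Schwarz inequality gives $|\nabla Y_i|^2\leq CY_iW_i$. Let $N=4+4\max_i\al_i$, and consider
\[
F_i=h_i-\zeta(Q_i-\mu_i),\qquad \zeta=\eps\varphi^N,\qquad \mu_i=A\varphi^{-2}(1+M_i^\tau),
\]
where $\tau\in(0,\frac12]$, $A\geq1$ and $\eps\in(0,1]$ will be chosen. We claim that $F_i>0$ for all $i$. Given the claim, on $P(0,0,\frac12)$ we have $Q_i\leq C(c_0)(h_i+1+M^{1/2})$, and \eqref{nc} follows from \eqref{Y}.

The functions $F_i$ are continuous on $P(0,0,1)$, and $F_i=h_i>0$ on the parabolic boundary. So if the claim fails, there is a contact point for some index $i$, with $\varphi>0$. We compute at this point, with constants independent of $\tau,A,\eps$. From $0<h_i=\zeta(Q_i-\mu_i)$, from \eqref{Y}, and from $-\Lap w_i\geq Q_i$, we obtain
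\begin{equation}\label{contact}
\begin{gathered}
A\varphi^{-2}\leq\mu_i\leq Q_i,\qquad h_i\leq\zeta Q_i,\\
G_i+|\nabla w_i|^2\leq CY_i\leq CQ_i,\qquad Q_i^2\leq nW_i .
\end{gathered}
\end{equation}
Consequently,
\[
|\nabla\zeta|\leq C\zeta A^{-1/2}Q_i^{1/2},\qquad|\cD_i\zeta|\leq C\zeta A^{-1/2}Q_i,\qquad|\nabla\mu_i|\leq CQ_i^{3/2}.
\]
The equation $\nabla F_i=0$ can be written as
\[
(\de_i+\zeta)\nabla Q_i=\nabla Y_i-(Q_i-\mu_i)\nabla\zeta+\zeta\nabla\mu_i ,
\]
and so $|\nabla Q_i|\leq C(Q_iW_i)^{1/2}$. Next, $\cD_iw_i=G_i-\de_i|\nabla w_i|^2$ implies $\cD_i(M_i^\tau)\geq-C\tau M_i^\tau|\nabla w_i|^2$. Including the derivatives of $\varphi^{-2}$ and using \eqref{contact}, we get $\cD_i\mu_i\geq-C(\tau+A^{-1/2})Q_i^2$. Now \eqref{product} and Lemma \ref{lem_sub} yield
\[
0\geq\zeta^{-1}(\cL F)_i\geq\big(c-C\tau-CA^{-1/2}\big)W_i-\sum_jG_{ij}(p_{ij}\mu_j-\mu_i).
\]
We fix $\tau$ small and $A$ large, and allow constants to depend on them from now on. Then, for some $c_1>0$,
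\begin{equation}\label{coupling}
c_1Q_i^2\leq\sum_jG_{ij}(p_{ij}\mu_j-\mu_i).
\end{equation}
To reach a contradiction, we show that each summand is at most $c_1Q_i^2/2m$. Fix $j$ with $a_{ij}>0$, put $M_*=\max\{M_i,M_j\}$, and let $B\geq1$ be a large constant.

Suppose first that $M_*\geq B^2\varphi^{-4}$. Fix $\sigma\in(0,1)$ with $\sigma^\tau\max_{l,l'}p_{ll'}\leq\frac12$. If $M_j\leq\sigma M_i$, then $M_i\geq B^2$, so for $B$ large we have $p_{ij}\mu_j\leq\mu_i$, and the summand is nonpositive. If $M_j>\sigma M_i$, then $G_{ij}\geq cM_*$ by \eqref{Gij}, and
\[
\mu_j\leq2A\varphi^{-2}M_*^{1/2}\leq 2AM_*/B\leq CG_{ij}/B .
\]
By \eqref{contact} the summand is then at most $CQ_i^2/B$. We fix $B$ large enough for both cases.

Suppose now that $M_*\leq B^2\varphi^{-4}$, so that $\mu_j\leq C\varphi^{-4}$. Under assumption (A) we have $h_i\geq c_0/u_i\geq cc_0\varphi^{4\al_i}$. By the choice of $N$, this gives $Q_i\geq h_i/\zeta\geq cc_0\eps^{-1}\varphi^{-4}$, that is, $\mu_j\leq C\eps Q_i/c_0$. Under assumption (B) we have $G_{ij}\leq h_i/c_0\leq\eps\varphi^4Q_i/c_0$. Since $G_{ij}\leq CQ_i$ and $Q_i\geq1$, in both cases the summand is at most $C\eps Q_i^2/c_0$. For $\eps=\eps(c_0)$ small this contradicts \eqref{coupling}, and the claim is proved.
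\end{proof}

From now on, constants may also depend on $K$.

\begin{lemma}\label{lem_typeI}
If $u$ is $K$-noncollapsed in $P(x,t,r)$, then $M(y,t')\leq C/(t-t')$ for all $(y,t')\in P(x,t,r)$ with $t'<t$.
\end{lemma}

\begin{proof}
We may assume that $(x,t,r)=(0,0,1)$ and that $L=M(y,t')$ is larger than a given constant. We consider the solution at the fixed point $y$. All $M_i$ are nondecreasing in time, and as long as $M\leq2L$, the inequality \eqref{nc} gives
\[
\D_tu_i\geq K^{-1}\sum_ja_{ij}M_j^{\al_i+1}-CL^{\al_i+1/2}.
\]
So if $M_j\geq cL$ and $a_{ij}>0$, then $\D_tu_i\geq c'L^{\al_i+1}$, and after time $1/L$ we have $M_i\geq c''L$. At time $t'$ some $M_j$ is at least $L/m$. By irreducibility, after time $m/L$ all $M_j$ are at least $cL$, and from then on $\D_tu_1\geq cL^{\al_1+1}$. Hence $M$ reaches the value $2L$ within time $C/L$, unless time $0$ is reached first. We iterate this with $2L,4L,\ldots$ in place of $L$. Since $M(y,0)<\infty$, we conclude that $-t'\leq2C/L$.
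\end{proof}

Part (a) of the next lemma is a nondegeneracy statement in the spirit of \cite{GK89}.

\begin{lemma}\label{lem_local}
There are constants $\eta,\rho\in(0,1)$ and $\Lambda_0\geq4$ such that the following holds whenever $u$ is $K$-noncollapsed in $P(x,t,r)$.
\begin{enumerate}[(a)]
\item If $M(x,t)\leq\eta r^{-2}$, then $M\leq Cr^{-2}$ in $P(x,t,\rho r)$.
\item If $M(x,t)\geq\Lambda_0r^{-2}$, then at $(x,t)$ each of $M_i$, $G_i$, $h_i$ lies between $cM$ and $CM$, and $|\nabla^k\D_t^lw_i|\leq C_{k,l}M^{k/2+l}$ for $k+l\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normalize $(x,t,r)=(0,0,1)$. By Lemma \ref{lem_typeI}, $M\leq A/|t|$ in $P(0,0,1)$ for some $A=A(K)$. For a constant $b\geq1$ to be chosen, put $s_0=(2b)^{-2}$ and
\[
\psi=\tfrac12-|x|^2+b\sqrt{|t|},\qquad -s_0\leq t<0 .
\]
Then $\psi\leq1$, and $|x|<1$ wherever $\psi>0$. Assume for the moment that
\begin{equation}\label{start}
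M(\cdot,-s_0)<A\quad\text{on }\bar B(0,1).
\end{equation}
We claim that $M_i<A\psi^{-2}$ on $\{\psi>0\}$ for all $i$. Otherwise there is a first time $t\in(-s_0,0)$ at which equality holds, for some $i$, at a point with $\psi>0$. At this point $\psi\geq\sqrt{|t|}$, because $M_i\leq A/|t|$. Also $G_i\leq C\psi^{-2}$ by \eqref{Gij}, because $M_j\leq M_i$ for all $j$. The function $\bar w=\al_i\log(A\psi^{-2})$ touches $w_i$ from above, so \eqref{weq} gives
\[
\frac{\al_ib}{\psi^2}\leq\frac{\al_ib}{\psi\sqrt{|t|}}=\D_t\bar w\leq\de_i\big(\Lap\bar w+|\nabla\bar w|^2\big)+G_i\leq\frac C{\psi^2},
\]
with $C$ independent of $b$. We fix $b$ so large that this is impossible. The claim follows, and it gives $M_i\leq16A$ in $P(0,0,\sqrt{s_0})$.

It remains to verify \eqref{start}. Let $|y|\leq1$. Along the spacetime segment from $(y,-s_0)$ to $(0,0)$, the inequality \eqref{nc} implies
\[
\frac{d}{dt}w_i\geq\frac{|\nabla w_i|^2}K-\frac{|\nabla w_i|}{s_0}-1-M^{1/2}\geq-\frac K{4s_0^2}-1-\sqrt{\frac A{|t|}} .
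\]
Integrating, we get $M(y,-s_0)\leq CM(0,0)\leq C\eta$. So \eqref{start} holds for $\eta$ small.

(b) The solution is also $K$-noncollapsed in the smaller parabolic ball of radius $(\eta/M(x,t))^{1/2}$ centered at $(x,t)$. Rescale this ball to $P(0,0,1)$, so that $M(0,0)=\eta$. By (a), all $u_i$ and $f_i(u)$ are bounded in $P(0,0,\rho)$, so the $u_i$ are uniformly H\"older continuous in $P(0,0,\rho/2)$. Hence some component satisfies $u_j\geq c$ in $P(0,0,\rho_1)$, where $\rho_1=\rho_1(K)>0$. If $a_{ij}>0$, then $(\D_t-\de_i\Lap)u_i\geq c$ in this set. Comparison with the solution having zero data on the parabolic boundary gives $u_i\geq c$ in $P(0,0,\rho_1/2)$. By irreducibility, all components lie between two positive constants in $P(0,0,2^{-m}\rho_1)$, and Schauder estimates bound all their derivatives at the origin.

Scaling back, we obtain all the assertions except the lower bound for $h_i$. This bound follows from \eqref{nc}, which gives $h_i\geq cM-(\Lambda_0^{-1/2}+\Lambda_0^{-1})M$, once $\Lambda_0$ is large.
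\end{proof}

\begin{proof}[Proof of the estimate \eqref{convex}]
Normalize $(x,t,r)=(0,0,2)$, and assume $M(0,0)\geq\Lambda_0$. Consider the compact set
\[
U=\{M\varphi^2\geq\Lambda_0\}\subset P(0,0,1)
\]
and the function $L=\log(M\varphi^2)\geq1$ on $U$. Lemma \ref{lem_local}(b) applies with radius $1$ at every point of $U$, and $\varphi^{-2}\leq M$ there. Thus, on $U$,
\[
|\nabla L|^2+|\Lap L|+|\D_tL|\leq CM,\qquad|\nabla h_i|\leq CM^{3/2},\qquad|Q_i^e|\leq Ch_i .
\]
We claim that for $B$ large the functions $F_i^e=Bh_i/L-Q_i^e$ are positive on $U$, for all $i$ and all unit vectors $e$. This is true where $M\varphi^2=\Lambda_0$, if $B$ is large. So if the claim fails, then at the first time of failure there is a contact point of $F^e$, for some $e$ and some index $i$, with $M\varphi^2>\Lambda_0$. At this point
\[
|\nabla\D_ew_i|\geq-\D_e^2w_i\geq Q_i^e=Bh_i/L\geq cBM/L .
\]
By Lemma \ref{lem_sub} and \eqref{product}, and since $\cL h=0$,
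\begin{align*}
0\geq(\cL F^e)_i&\geq c|\nabla\D_ew_i|^2+Bh_i\cD_i(L^{-1})-2B\de_i\nabla(L^{-1})\cdot\nabla h_i\\
&\geq(cB^2-CB)\frac{M^2}{L^2}.
\end{align*}
For $B$ large this is a contradiction, which proves the claim. At the origin we have $\varphi=1$, and hence $Q_i^e\leq CM/\log M$. Since $M\geq4$, we have $\log M\geq\frac12\log(Mr^2)$, and \eqref{convex} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ancient}]
Assumption (B) is scale invariant. So by Theorem \ref{thm_nc}, the solution is $K$-noncollapsed in $P(x,t,r)$ for all $x$, all $t<0$ and all $r$, with a fixed $K$. Letting $r\to\infty$ in \eqref{convex}, we see that $u_i^{k_i}(\cdot,t)$ is convex on $\R^n$. By Lemma \ref{lem_typeI} we have $M\leq C/|t|$, so this function is also bounded. Therefore it is constant.

For the system \eqref{LE}, the quantity $\frac{u^{q+1}}{q+1}-\frac{v^{p+1}}{p+1}$ is then independent of $t$. It tends to $0$ as $t\to-\infty$, so it vanishes. This leaves the equation
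\begin{equation}\label{reduced}
u_t=\Big(\frac{p+1}{q+1}\Big)^{\frac p{p+1}}u^{1+1/\al},
\end{equation}
whose positive solutions are $\Gamma(T-t)^{-\al}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
It remains to prove \eqref{flat} and \eqref{ratio}. If there is no suitable $\Lambda$, then after rescaling we find solutions $u^l$ that are $K$-noncollapsed in $P(0,0,r_l)$, with $M^l(0,0)=1$ and $r_l\to\infty$, for which one of these estimates fails at the origin.

By Lemma \ref{lem_local}(b),
\[
|\nabla(M^l)^{-1/2}|+|\D_t(M^l)^{-1}|\leq C
\]
at all points of $P(0,0,r_l/2)$ where $M^l\geq4\Lambda_0r_l^{-2}$. We integrate this from $(0,0)$ to $(x,0)$ and then to $(x,t)$. It follows that $M^l\geq c/(1+|x|^2+|t|)$ on any given compact subset of $\R^n\times(-\infty,0]$ for large $l$, and that $M^l\leq2$ in $P(0,0,c)$. Moreover $M^l\leq C/|t|$ by Lemma \ref{lem_typeI}. Applying Lemma \ref{lem_local}(b) again, we can pass to a subsequence that converges to a positive solution $u^\infty$, smoothly on compact subsets of $\R^n\times(-\infty,0)$ and smoothly in $P(0,0,c)$.

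Letting $l\to\infty$ in \eqref{nc} gives $\D_tu_i^\infty\geq K^{-1}f_i(u^\infty)$. By Corollary \ref{ancient}, $u^\infty$ is independent of $x$ for $t<0$, and for the system \eqref{LE} it is of the form \eqref{ODE}. By continuity, the left hand sides of \eqref{flat} and \eqref{ratio} vanish for $u^\infty$ at the origin. This contradicts the choice of $u^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_LE}]
We treat the general system \eqref{sys}. The assertions are trivial for stationary solutions, so assume that $\D_tu\not\equiv0$. The functions $\D_tu_i\geq0$ satisfy
\[
(\D_t-\de_i\Lap)\D_tu_i=\sum_ja_{ij}p_{ij}u_j^{p_{ij}-1}\D_tu_j\geq0 .
\]
By the strong maximum principle and irreducibility, there is a time $t_1<T$ such that all $\D_tu_i$ are positive in $\Omega\times[t_1,T)$. Comparing with solutions of the heat equation on balls, with zero boundary values, we see that they have a positive lower bound on $S''\times[t_1,T)$ for every compact $S''\subset\Omega$. Theorem \ref{thm_nc}(A) and a rescaling now provide $r>0$ and $K<\infty$ such that $u$ is $K$-noncollapsed in $P(x,t,r)$ whenever $T-4r^2\leq t<T$ and $x$ lies in the closed $r$-neighborhood $S'\subset\Omega$ of $S$. In the rest of the proof, constants depend on the solution and on $S$.

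Assertion (ii) follows from \eqref{flat}, since $u$ is bounded on compact subsets of $\Omega\times(0,T)$.

To prove (i), apply Lemma \ref{lem_typeI} with centers $(x,t')$ and let $t'\to T$. This gives $M\leq C/s$ on $S'$ for small $s$. Let $\theta=k_i\al_i$ and $g=u_i^{k_i}\leq Cs^{-\theta}$. Where $M$ exceeds a large constant, \eqref{convex} gives $\nabla^2g\geq-CM^{1+\theta}(\log M)^{-1}\mathrm{Id}$. At the remaining points, Lemma \ref{lem_local}(a) bounds $u$ in a parabolic ball of fixed size. All $u_i$ are bounded below there by monotonicity, so $|\nabla^2g|\leq C$ by interior estimates. Altogether,
\[
\nabla^2g\geq-\frac{Cs^{-1-\theta}}{|\log s|}\,\mathrm{Id}\qquad\text{on $S'$}
\]
for small $s$. For $x\in S$, a unit vector $e$ and $\lambda=\sqrt{s|\log s|}$, Taylor's formula yields
\[
Cs^{-\theta}\geq g(x+\lambda e,t)\geq\lambda\,\D_eg(x,t)-Cs^{-\theta}.
\]
Thus $\lambda|\nabla g|\leq Cs^{-\theta}$, and so $\lambda|\nabla u_i|=k_i^{-1}u_i^{1-k_i}\lambda|\nabla g|\leq Cs^{-\al_i}$. This proves (i).

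For (iii), take $S$ to be a closed ball centered at $a$. The nondecreasing function $M(a,\cdot)$ tends to infinity, since otherwise Lemma \ref{lem_local}(a) would bound $u$ near $(a,T)$. By Lemma \ref{lem_local}(b) we have $|\D_tM^{-1}|\leq C$ and $M_i\geq cM$ at $(a,t)$ for small $s$, and therefore $u_i(a,t)\geq cs^{-\al_i}$. By (i), there is a constant $c_2>0$ such that
\[
u_i(x,t)\geq cs^{-\al_i}\qquad\text{for }|x-a|\leq c_2\sqrt{s|\log s|}.
\]
Given $x\neq a$ close to $a$, choose the small $s$ for which $|x-a|=c_2\sqrt{s|\log s|}$. Then $s\leq|x-a|$, so $s^{-1}\geq c_2^2\big|\log|x-a|\big|/|x-a|^2$. Since $u_i(x,\cdot)$ is nondecreasing, the lower bound for the final profile follows.

Finally, for the system \eqref{LE}, the estimates \eqref{flat} and \eqref{ratio} show that $u(a,\cdot)$ satisfies \eqref{reduced} up to a factor that tends to $1$ as $t\to T$. Integrating up to time $T$ gives $s^\al u(a,t)\to\Gamma$, and then $s^\beta v(a,t)\to\gamma$ by \eqref{ratio}. By (i), both limits extend to the region $|x-a|=o(\sqrt{s|\log s|})$.
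\end{proof}

\begin{thebibliography}{AHV97}

\bibitem[AHV97]{AHV97} D.~Andreucci, M.~A. Herrero and J.~J.~L. Vel\'azquez, \emph{Liouville theorems and blow up behaviour in semilinear reaction diffusion systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 1--53.

\bibitem[CF86]{CF86} L.~Caffarelli and A.~Friedman, \emph{The blow-up boundary for nonlinear wave equations}, Trans. Amer. Math. Soc. 297 (1986), 223--241.

\bibitem[CH24]{CH24} K.~Choi and J.~Huang, \emph{Self-similar solutions of semilinear heat equations with positive speed}, preprint, 2024.

\bibitem[Den96]{Den96} K.~Deng, \emph{Blow-up rates for parabolic systems}, Z. Angew. Math. Phys. 47 (1996), 132--143.

\bibitem[FM85]{FM85} A.~Friedman and B.~McLeod, \emph{Blow-up of positive solutions of semilinear heat equations}, Indiana Univ. Math. J. 34 (1985), 425--447.

\bibitem[FS01]{FS01} M.~Fila and Ph.~Souplet, \emph{The blow-up rate for semilinear parabolic problems on general domains}, NoDEA 8 (2001), 473--480.

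\bibitem[GK89]{GK89} Y.~Giga and R.~V. Kohn, \emph{Nondegeneracy of blowup for semilinear heat equations}, Comm. Pure Appl. Math. 42 (1989), 845--884.

\bibitem[GNZ18]{GNZ18} T.-E. Ghoul, V.~T. Nguyen and H.~Zaag, \emph{Construction and stability of blowup solutions for a non-variational semilinear parabolic system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018); arXiv:1610.09883.

\bibitem[HK15]{HK15} R.~Haslhofer and B.~Kleiner, \emph{On Brendle's estimate for the inscribed radius under mean curvature flow}, Int. Math. Res. Not. (2015), 6558--6561.

\bibitem[HK17]{HK17} R.~Haslhofer and B.~Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. 70 (2017), 511--546.

\bibitem[LY86]{LY86} P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[MST15]{MST15} N.~Mahmoudi, Ph.~Souplet and S.~Tayachi, \emph{Improved conditions for single-point blow-up in reaction-diffusion systems}, J. Differential Equations 259 (2015); arXiv:1501.05112.

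\bibitem[MZ98]{MZ98} F.~Merle and H.~Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. 51 (1998), 139--196.

\bibitem[PLE26]{PLE26} \emph{The parabolic Lane--Emden conjecture for $n\geq6$}, preprint, arXiv:2612.25960.

\bibitem[QS19]{QS19} P.~Quittner and Ph.~Souplet, \emph{Superlinear parabolic problems: blow-up, global existence and steady states}, second edition, Birkh\"auser, 2019.

\bibitem[Sou09]{Sou09} Ph.~Souplet, \emph{Single-point blow-up for a semilinear parabolic system}, J. Eur. Math. Soc. 11 (2009), 169--188.

\bibitem[Whi03]{Whi03} B.~White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 16 (2003), 123--138.

\bibitem[Zaa01]{Zaa01} H.~Zaag, \emph{A Liouville theorem and blowup behavior for a vector-valued nonlinear heat equation with no gradient structure}, Comm. Pure Appl. Math. 54 (2001), 107--133.

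\end{thebibliography}

\end{document}
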